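# Kahn's cutset formula for $p_c$ by repainting one edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang proved that the critical probability of Bernoulli bond percolation on any infinite, connected, locally finite graph equals Kahn's modified first-moment threshold, for both edge and vertex cutsets. His proof integrates a differential inequality of Duminil-Copin and Tassion, which rests on Russo's formula. We give a one-page proof from the definitions. It uses only independence and one injection on a finite set of three-colourings. The same injection proves Li's theorem for site percolation.

## 1. Introduction

### The theorem

Let $G=(V,E)$ be an infinite, connected, locally finite graph, and fix $x\in V$. Write $\mathbb P_p$ for Bernoulli bond percolation on $G$, and put
$$\theta(p)=\mathbb P_p(x\leftrightarrow\infty),\qquad p_c=\sup\{p:\theta(p)=0\}.$$

An *edge cutset* is a set $\Pi$ of edges that meets every infinite self-avoiding path from $x$. A *vertex cutset* is a set of vertices with the same property. For $a\in\Pi$, let $A(x,a,\Pi)$ be the event that $x$ is joined to $a$ by an open path using no other element of $\Pi$. If $a$ is an edge, we also require $a$ to be open. Put
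$$W_p(\Pi)=\sum_{a\in\Pi}\mathbb P_p\big(A(x,a,\Pi)\big).$$
The *threshold* of a family $\mathcal F$ of cutsets is
$$\sup\Big\{p\in[0,1]:\ \inf_{\Pi\in\mathcal F}W_p(\Pi)=0\Big\}.$$
Let $p'_{\rm cut,E}$ and $p'_{\rm cut,V}$ be the thresholds of the families of all edge cutsets and of all vertex cutsets.

For $S\subset V$, let $\Delta S$ be the set of edges with exactly one endpoint in $S$. We write such an edge as $yz$, with $y\in S$ and $z\notin S$. Let $\partial S$ be the set of the outer endpoints $z$. Let $p''_{\rm cut,E}$ and $p''_{\rm cut,V}$ be the thresholds of the families $\{\Delta S\}$ and $\{\partial S\}$, where $S$ ranges over finite connected sets containing $x$.

**Theorem 1** (Tang [9]). *For bond percolation on every infinite, connected, locally finite graph,*
$$p'_{\rm cut,E}=p'_{\rm cut,V}=p''_{\rm cut,E}=p''_{\rm cut,V}=p_c .$$

### Previous work

Lyons [6] showed that the first-moment bound over cutsets determines $p_c$ on trees, and conjectured the same for all graphs. Kahn [4] gave a counterexample and asked whether $p'_{\rm cut,V}=p_c$ holds instead. The edge version is Question 5.16 of Lyons and Peres [7].

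Tang answered both questions. He observed that $W_p(\Delta S)$ is the quantity
$$\varphi_p(S)=p\sum_{yz\in\Delta S}\mathbb P_p(x\leftrightarrow y\text{ inside }S)$$
of Duminil-Copin and Tassion [2, 3]. (If $x\notin S$, then $\varphi_p(S)=0$.) For finite $\Lambda\ni x$, write $\theta_\Lambda(p)=\mathbb P_p(x\leftrightarrow V\setminus\Lambda)$. The hard direction of his proof, including the part quoted from [3], has four steps.

1. Russo's formula expresses $\theta_\Lambda'(p)$ through pivotal edges.
2. Conditioning on the set of vertices not connected to $V\setminus\Lambda$ gives
$$\theta_\Lambda'(p)\ \ge\ \frac{1-\theta_\Lambda(p)}{p(1-p)}\,\min_{x\in S\subseteq\Lambda}\varphi_p(S).\tag{1}$$
3. Monotonicity of $\varphi_p$ in $p$ makes a lower bound on $\varphi_p$ uniform over an interval of parameters.
4. Inequality (1) is integrated over that interval.

This is the simplest earlier proof that I know of. Li [5] proved the vertex-cutset statement for site percolation by the same route, and showed that the edge-cutset statement fails for site percolation. Vanneuville [10, 11] proved sharpness of the phase transition without differential inequalities, using explorations and stochastic domination. His results concern exponential decay on transitive graphs, rather than cutsets in general graphs.

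### What is new

We keep the independence observation behind step 2, and replace steps 1, 3 and 4 by a single injection. There is no derivative, no integral and no correlation inequality, and no earlier result is quoted. The injection proves the following inequality between two fixed parameters, which I have not found in the literature.

**Lemma 2.** *Let $0<p<q<1$, and let $\Lambda\ni x$ be finite. Let $T$ be the set of vertices of $\Lambda$ that are not connected to $V\setminus\Lambda$ in $q$-percolation. Then*
$$\mathbb E\,\varphi_p(T)\ \le\ \frac{p(1-q)}{q-p}\,\big(\theta_\Lambda(q)-\theta_\Lambda(p)\big).\tag{2}$$

So the proof also says where the good cutsets are. Sample $T$ in a large ball at any one subcritical parameter $q$. Its boundary then works, with high probability, for any given $p<q$.

The quantity $\varphi_p$, the set $T$ and the conditioning on $T$ are due to Duminil-Copin and Tassion. The passage from $\varphi_p$ to cutsets is Tang's. The three colours below are the standard monotone coupling, and the repainting is a form of sprinkling. Related devices have been used for other purposes. Diskin, Easo, Radhakrishnan, Sudakov and Tassion [1, §2], following Hutchcroft, bound the number of contacts between clusters at two parameters. Panis and Schapira [8] use disjoint pivotal-edge events, for a fixed set and a single parameter.

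## 2. The proof

### Proof of Lemma 2

Colour the finitely many edges that meet $\Lambda$ independently:
$$\text{green with probability }p,\qquad\text{yellow with probability }q-p,\qquad\text{red with probability }1-q.$$
The green edges form a $p$-percolation, and the non-red edges form a $q$-percolation.

An *escape path* is a self-avoiding path with no red edge that starts in $\Lambda$ and ends on first reaching $V\setminus\Lambda$. Thus $T$ is the set of vertices of $\Lambda$ with no escape path, and every edge of $\Delta T$ is red.

Let $K$ be the green cluster of $x$. Call an edge $yz\in\Delta T$ a *gate* if $y\in K$, and let $N$ be the number of gates.

**Counting gates.** For $S\subseteq\Lambda$, we have $T=S$ if and only if all edges of $\Delta S$ are red and every vertex of $\Lambda\setminus S$ has an escape path avoiding $S$. This event is independent of the colours inside $S$. When it occurs, $yz\in\Delta S$ is a gate exactly when a green path inside $S$ joins $x$ to $y$. Therefore
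$$\mathbb E\,\varphi_p(T)=p\,\mathbb E N.\tag{3}$$

**Repainting a gate.** Let $\omega$ be a colouring with a gate $e=yz$, and let $T$ and $K$ refer to $\omega$. Since $y\in K\cap T$ and $\Delta T$ is red, we have $K\subseteq T$. Let $\omega^e$ be the colouring obtained by repainting $e$ yellow. The green cluster of $x$ in $\omega^e$ is still $K$.

In $\omega^e$ the vertex $x$ escapes, by way of $y$ and $z$. So $\omega^e$ belongs to the event
$$D=\{x\text{ has an escape path, but no green one}\},$$
which has probability $\theta_\Lambda(q)-\theta_\Lambda(p)$.

*The map $(\omega,e)\mapsto\omega^e$ is injective.* Indeed, take any escape path from $x$ in $\omega^e$. The only non-red edge of $\Delta T$ is now $e$. So the path crosses $e$, from $y\in K$, and never returns to $T\supseteq K$. Hence

> $e$ is the edge by which the path leaves the green cluster of $x$ for the last time.

This description involves only $\omega^e$. So $\omega^e$ determines $e$, and repainting $e$ red recovers $\omega$.

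Repainting multiplies the probability of a colouring by $(q-p)/(1-q)$. Summing over all pairs consisting of a colouring and one of its gates, we get
$$\frac{q-p}{1-q}\,\mathbb EN=\sum_{(\omega,e)}\mathbb P(\omega^e)\le\mathbb P(D).$$
Together with (3), this is (2). ∎

### Proof of Theorem 1

An infinite open path from $x$ meets any cutset $\Pi$ for a first time, so $\theta(p)\le W_p(\Pi)$. Also $W_0(\Delta\{x\})=W_0(\partial\{x\})=0$. Hence all four thresholds lie in $[0,p_c]$.

Now let $0<p<q<p_c$, and let $\kappa(p)$ be the infimum of $\varphi_p(S)$ over finite sets $S\ni x$. Since $\mathbb P(x\in T)=1-\theta_\Lambda(q)$, Lemma 2 gives
$$\kappa(p)\,\big(1-\theta_\Lambda(q)\big)\ \le\ \frac{p(1-q)}{q-p}\,\theta_\Lambda(q).$$
As $\Lambda\uparrow V$ we have $\theta_\Lambda(q)\to\theta(q)=0$. So $\kappa(p)=0$.

It remains to read this in terms of cutsets. Replacing $S$ by its connected component containing $x$ does not change $\varphi_p(S)$, so we may take $S$ connected. For $e=yz\in\Delta S$, the event $A(x,e,\Delta S)$ says that $e$ is open and $x\leftrightarrow y$ inside $S$. For $z\in\partial S$, the event $A(x,z,\partial S)$ is the union of these events over the edges of $\Delta S$ ending at $z$. Thus
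$$W_p(\partial S)\le W_p(\Delta S)=\varphi_p(S).$$
The right side can be made arbitrarily small, so all four thresholds are at least $p$. This holds for every $p\in(0,p_c)$, which proves the theorem. ∎

## 3. Two by-products

Nothing in this section is needed for Theorem 1.

### Quantitative bounds

Inequality (2) is sharp. Take the half-line with $x=0$ and $\Lambda=\{0,\dots,n-1\}$. Both sides of (2) then equal $(1-q)\sum_{k=1}^n p^kq^{n-k}$.

Dividing out the constant in (2) and letting $q\downarrow p$ recovers the differential inequality (1). Letting $\Lambda\uparrow V$ instead gives, for all $0<p<q<1$,
$$\frac{1-\theta(p)}{1-\theta(q)}\ \ge\ 1+\kappa(p)\,(R-1),\qquad\text{where }R=\frac{q(1-p)}{p(1-q)}.\tag{4}$$
Integrating (1), as in [9], gives the lower bound $R^{\kappa(p)}$ for the same ratio. By Bernoulli's inequality, (4) is strictly stronger when $0<\kappa(p)<1$.

If $\kappa(p)\ge1$, then (4) gives
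$$\theta(q)\ge\frac{q-p}{q(1-p)}.$$
This is the mean-field lower bound of [3], with the same constant.

### Site percolation

For site percolation, a path is open if all its vertices are open. Define $\theta$, $\theta_\Lambda$, $p_c$, $W_p$ and the two vertex thresholds accordingly.

**Theorem 3** (Li [5]). *For site percolation on every infinite, connected, locally finite graph, $p'_{\rm cut,V}=p_c$.*

*Proof.* The bound $p'_{\rm cut,V}\le p_c$ follows as before. Let $0<p<q<p_c$, and let $\Lambda\ni x$ be finite. Colour the vertices of $\Lambda\cup\partial\Lambda$ green, yellow and red with the same probabilities as before.

An escape path is now required to have no red vertex, except possibly its first. Again let $T$ be the set of vertices of $\Lambda$ with no escape path. The colour of $x$ does not affect whether $x\in T$, so
$$\mathbb P(x\in T)=1-\theta_\Lambda(q)/q.$$
Let $K$ be the green cluster of $x$, which is empty if $x$ is not green. If $x\in T$, a *gate* is a vertex of $\partial T$ with a neighbour in $K$. If $x\notin T$, there are no gates. Let $N$ be the number of gates.

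For $S\subseteq\Lambda$, we have $T=S$ if and only if all vertices of $\partial S$ are red and every vertex of $\Lambda\setminus S$ has an escape path avoiding $S$. This event is independent of the colours in $S$. When it occurs and $x\in S$, a vertex $z\in\partial S$ is a gate exactly when a green path inside $S$ joins $x$ to a neighbour of $z$. Hence
$$\mathbb E\big[W_p(\partial T);\,x\in T\big]=p\,\mathbb EN.$$

Suppose $z$ is a gate, so that $x\in K\subseteq T$, and repaint $z$ yellow. This leaves $K$ unchanged and creates a path of non-red vertices from $x$ to $V\setminus\Lambda$. Any escape path from $x$ now passes through $z$, the only non-red vertex of $\partial T$, and afterwards avoids $T\cup\partial T$. So $z$ is the last vertex of the path with a neighbour in $K$. The repainting is therefore injective, and $\frac{q-p}{1-q}\,\mathbb EN\le\theta_\Lambda(q)$.

Combining these facts gives
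$$\Big(1-\frac{\theta_\Lambda(q)}{q}\Big)\,\min_{x\in S\subseteq\Lambda}W_p(\partial S)\ \le\ \frac{p(1-q)}{q-p}\,\theta_\Lambda(q).$$
Letting $\Lambda\uparrow V$ shows that $p\le p'_{\rm cut,V}$. ∎
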